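\documentclass[11pt]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\Gamma}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}

\title{Property (T) for automorphism groups of RAAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

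\begin{document}
\maketitle

\begin{abstract}
We give four conditions on a graph $\G$ that are necessary for $\Out(\AG)$ to have Kazhdan's property (T), where $\AG$ is the right-angled Artin group on $\G$. We prove that they are sufficient unless $\G$ contains one specific configuration, involving exactly four vertices with the same link. Outside that case, $\Out(\AG)$ either has property (T) or has a finite-index subgroup that maps onto $\Z$, and the same holds for $\Aut(\AG)$. The main tool is a proof of property (T) for groups of automorphisms of free products of free rank at least five.
\end{abstract}

\section{Introduction}

A finite simplicial graph $\G$ determines a right-angled Artin group (RAAG) $\AG$, generated by the vertices, in which two generators commute when they span an edge. Complete graphs give the groups $\Z^n$ and edgeless graphs give the free groups $F_n$. We ask when every isometric action of $\Out(\AG)$ on a Hilbert space has a fixed point, that is, when $\Out(\AG)$ has Kazhdan's property (T).

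For $\AG=\Z^n$ the answer is classical: $\GL(n,\Z)$ has (T) for $n\geq3$, and $\GL(2,\Z)$ does not \cite{BHV}. For $\AG=F_n$ it is recent. The group $\Aut(F_n)$, and so $\Out(F_n)$, has (T) for $n=5$ by Kaluba, Nowak and Ozawa \cite{KNO}, for $n\geq6$ by Kaluba, Kielak and Nowak \cite{KKN}, and for $n=4$ by Nitsche \cite{Nit}. For $n=2,3$ both groups are \emph{virtually indicable}, meaning that a finite-index subgroup maps onto $\Z$ \cite{McC,GL}. This rules out (T).

For general $\G$, Bregman, Charney and Vogtmann proved a fixed point theorem for finite subgroups of the untwisted group $U^0(\AG)$ acting on outer space \cite{BCV}. Its proof starts from free groups and climbs through the invariant subgraphs of $\G$. The fixed point problem for the whole group on Hilbert spaces is Question 1 of Sale \cite{Sale}. Obstructions were found by Aramayona and Mart\'inez-P\'erez \cite{AMP}, by Guirardel and Sale \cite{GS}, and by Sale, who answered the question for graphs with no separating intersection of links (SIL) and for graphs all of whose equivalence classes are abelian. Neither result covers a graph that combines the behavior of $\Out(F_n)$, $n\geq4$, with that of $\GL(n,\Z)$. The only graphs with a SIL for which (T) is recorded in \cite[\S1.1]{Sale} are the edgeless ones.

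To state our result, write $u\leq v$ if $\lk(u)\subseteq\st(v)$. An equivalence class of this preorder is either a clique (\emph{abelian}) or a set of at least two vertices with no edges (\emph{nonabelian}). A \emph{SIL} $(x,y\,|\,C)$ consists of distinct non-adjacent vertices $x,y$ and a common component $C$ of $\G\setminus\st(x)$ and $\G\setminus\st(y)$. We write $\partial C$ for the set of vertices outside $C$ that have a neighbor in $C$, and $E_{C,x}$ for the map that conjugates the vertices of $C\setminus\st(x)$ by $x$ and fixes the others. Consider the following conditions.
\begin{enumerate}
\item[(T1)] If $u\leq v$ and $u\neq v$, there is a third vertex $w$ with $u\leq w\leq v$.
\item[(T2)] For each vertex $x$ and component $C$ of $\G\setminus\st(x)$, a nonzero power of $E_{C,x}$ lies in the subgroup of $\Out(\AG)$ generated by the $E_{C',x}$, where $C'$ is a component of $\G\setminus\st(y)$ for some $y\leq x$, $y\neq x$.
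\item[(T3)] No nonabelian class has exactly three vertices.
\item[(T4)] For each SIL $(x,y\,|\,C)$ there is a nonabelian class $Z$ with $Z\leq x$, $Z\leq y$ and $\partial C\subseteq\lk(Z)$.
\end{enumerate}
The first three come from \cite{AMP}, \cite{Sale} and \cite{GS} respectively, and the fourth is new. All four can be checked from $\G$; the second is a question of linear algebra. Call $\G$ \emph{exceptional} if it has a nonabelian class $Y$ of exactly four vertices and a vertex $v\notin Y$ with $\lk(Y)\subseteq\lk(v)$.

\noindent\textbf{Theorem \ref{thm:main}.} \emph{If $\G$ fails one of {\rm(T1)--(T4)}, then $\Out(\AG)$ is virtually indicable. If $\G$ satisfies all four and is not exceptional, then $\Out(\AG)$ has property {\rm(T)}.}

Thus, for non-exceptional graphs, $\Out(\AG)$ has (T) exactly when all of its finite-index subgroups have finite abelianization. For the full automorphism group one more condition is needed.
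\begin{enumerate}
\item[(T5)] For any distinct non-adjacent vertices $x,y$ there is a nonabelian class $Z$ with $Z\leq x$ and $Z\leq y$.
\end{enumerate}

\noindent\textbf{Theorem \ref{thm:aut}.} \emph{If $\G$ fails one of {\rm(T1)--(T5)}, then $\Aut(\AG)$ is virtually indicable. If $\G$ satisfies all five and is not exceptional, then $\Aut(\AG)$ has property {\rm(T)}.}

The analytic part of the proof has nothing to do with RAAGs, and gives the following.

\noindent\textbf{Corollary \ref{cor:grushko}.} \emph{Let $\Lambda=F_n*\Lambda_1*\dots*\Lambda_k$ be the Grushko decomposition of a finitely generated group, with $n\geq5$. If every $\Out(\Lambda_i)$ has {\rm(T)}, then $\Aut(\Lambda)$ and $\Out(\Lambda)$ have {\rm(T)}. Otherwise neither does.}

For $n=2,3$ the group $\Out(\Lambda)$ maps onto $\Out(F_n)$, so it never has (T). We do not settle $n=4$, and this is the only reason for excluding exceptional graphs. For instance, we do not know whether $\Out(F_4*\Z^3)$ has (T). Our argument uses the explicit Kazhdan constant in rank five from \cite{KNO}. That theorem and Nitsche's are computer-assisted, but we make no further use of a computer.

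We borrow several ideas. Spectral measures of abelian subgroups and products of rigid subgroups are used as in the work of Burger \cite{Bur} and Shalom \cite{Sha}. Angles between spaces of invariant vectors are used as in \cite{DJ,EJ}. The obstruction (T4) is found by restricting to invariant subgraphs and projecting, following \cite{CCV,GS,BCV}.

\subsection{Structure of the paper and outline of the proof}
Section~\ref{sec:review} reviews generators of $\Aut(\AG)$ and criteria for (T).

In Section~\ref{sec:five} we enlarge $\Aut(F_5)$ by automorphisms that multiply the basis elements by elements of an arbitrary finitely generated group $B$. These form ten commuting copies of $B$. A counting argument shows that projecting an $\Aut(F_5)$-invariant vector away from their fixed space gives a vector which is still nearly invariant, with an error independent of $B$. Together with an inequality in ten real variables, this proves (T) for the enlarged group. In Section~\ref{sec:free} we add partial conjugations, using a trace on a von Neumann algebra.

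In Section~\ref{sec:classes} we attach a group with (T) to each class with at least three vertices, and show that under (T4) these groups generate a normal series of $\Out^0(\AG)$. Section~\ref{sec:obstruction} shows that (T4) and (T5) are necessary. The main theorems are proved in Section~\ref{sec:main}.

\section{Review of RAAGs and property (T)}\label{sec:review}

\subsection{Elementary automorphisms}
We identify a set of vertices with the full subgraph it spans. The link $\lk(S)$ is the set of common neighbors of $S$, with $\lk(\emptyset)=\G$, and $\st(S)=S\cup\lk(S)$. A \emph{letter} is a generator or its inverse. Automorphisms are composed as functions.

\begin{lemma}\label{lem:adjacent}
If $u\leq x$, $u'\leq y$ and $u,u'$ are adjacent, then $x\in\st(y)$.
\end{lemma}
\begin{proof}
We have $u'\in\st(x)$. If $u'\neq x$ then $x\in\lk(u')\subseteq\st(y)$. If $u'=x$ then $u\in\lk(x)\subseteq\st(y)$, so either $y=u$ or $y\in\lk(u)$. In both cases $y\in\st(x)$.
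\end{proof}

There are two kinds of \emph{elementary} automorphisms with \emph{multiplier} $v$. Each fixes all vertices outside its \emph{support}.
\begin{itemize}
\item If $u\leq v$, $u\neq v$ and $a=u^{\pm1}$, the \emph{transvection} $E_{a,v}$ sends $a\mapsto av$ and has support $a$. It is a \emph{twist} if $u,v$ are adjacent. Otherwise it is a \emph{fold}, and $\{u\}$ is a component of $\G\setminus\st(v)$.
\item If $C$ is a component of $\G\setminus\st(v)$, the \emph{partial conjugation} $E_{C,v}$ sends $u\mapsto v\inv uv$ for $u\in C$ and has support $C$.
\end{itemize}
The product of all the partial conjugations with multiplier $v$ is inner. The elementary automorphisms and the inversions of vertices generate a finite-index subgroup $\Aut^0(\AG)$ \cite{Lau,Ser}, with image $\Out^0(\AG)$ in $\Out(\AG)$.

Suppose $E_{c,y}$ is elementary, $y\leq v$, $y\neq v$, and $E_{c,y}$ fixes $v$. Evaluating on generators gives
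\begin{equation}\label{eq:rel}
E_{c,y}\inv\,E_{y,v}^k\,E_{c,y}=E_{c,v}^k\,E_{y,v}^k\qquad(k\in\Z).
\end{equation}
Here $E_{c,v}$ is defined by the same formula as $E_{c,y}$, and is a product of elementary automorphisms with multiplier $v$.

\begin{lemma}\label{lem:commute}
Let $g,\alpha$ be elementary with multipliers $y,w$, and suppose that each fixes both $y$ and $w$. Then either they commute, or there is a SIL $(y,w\,|\,C)$ such that each has support $C$ or a letter of $C$.
\end{lemma}
\begin{proof}
They commute if $w\in\st(y)$, or if no vertex is moved by both. So let $w\notin\st(y)$ and let $u$ be moved by both.

Suppose $u\in\lk(y)$. If $\alpha$ is a transvection then $y\in\lk(u)\subseteq\st(w)$, and if $\alpha$ is a partial conjugation then its support contains $y$. Both are impossible. Hence $g$ is not a twist, and by symmetry neither is $\alpha$.

The vertices moved by $g$ therefore form a component $C$ of $\G\setminus\st(y)$, and those moved by $\alpha$ form a component $D$ of $\G\setminus\st(w)$. Since $w\notin C\cup\st(y)$, the set $C$ misses $\st(w)$, so $C\subseteq D$. By symmetry $C=D$.
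\end{proof}

We need three standard facts (see \cite[\S\S2--3]{DW}). The normalizer of $A_\Delta$ is $A_{\st(\Delta)}$. If $\Omega$ is upward closed for $\leq$, then $\Aut^0(\AG)$ preserves the normal closure of $A_\Omega$. For each $v$, it preserves the conjugacy class of $A_{\geq v}=\langle w:w\geq v\rangle$.

\subsection{Rigid subgroups}
All groups are countable. Property (T) passes to quotients and extensions, and is a commensurability invariant \cite{BHV}. In a unitary representation, $P_K$ denotes the orthogonal projection onto the vectors fixed by a subgroup $K$. The vector $P_K\xi$ lies in the closed convex hull of $K\xi$.

We use (T) for $\GL(n,\Z)$ with $n\geq3$, for $\Aut(F_4)$ \cite{Nit}, and the following quantitative statement.

\begin{theorem}[Kaluba--Nowak--Ozawa \cite{KNO}]\label{thm:KNO}
The index-two subgroup $\SAut(F_5)$ of $\Aut(F_5)$, generated by the $80$ Nielsen transformations $s\colon a\mapsto ab$, has Kazhdan constant greater than $0.18$. That is, every vector $\xi$ in a unitary representation satisfies
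$\max_s\|s\xi-\xi\|\geq0.18\,\|\xi-P_{\SAut(F_5)}\xi\|$.
\end{theorem}

Call $K\leq G$ \emph{rigid} if $\|\xi_i-P_K\xi_i\|\to0$ whenever $\xi_i$ are unit vectors in unitary representations of $G$ with $\|g\xi_i-\xi_i\|\to0$ for all $g\in G$. This is relative property (T). A subgroup with (T) is rigid, and $G$ has (T) exactly when it is rigid in itself. If $K$ is normal and rigid and $G/K$ has (T), then $G$ has (T). If $H$ is rigid, it is enough to test the rigidity of other subgroups on $H$-invariant vectors $\xi_i$.

\begin{lemma}\label{lem:product}
A subgroup $K$ contained in a product of finitely many rigid subgroups and finite sets is rigid.
\end{lemma}
\begin{proof}
By the triangle inequality $\sup_{k\in K}\|k\xi_i-\xi_i\|\to0$, and this supremum bounds $\|\xi_i-P_K\xi_i\|$.
\end{proof}

\begin{lemma}\label{lem:angle}
Let $G=\langle K,L\rangle$ and $\epsilon<1$. Suppose that, for every $K$-invariant vector $\xi$ in a unitary representation of $G$, the vector $y=\xi-P_L\xi$ satisfies $\|y-P_Ky\|^2\leq\epsilon\|y\|^2$. Then every such $\xi$ satisfies
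\[(1-\epsilon)\|\xi-P_G\xi\|^2\leq\|\xi-P_L\xi\|^2.\]
If in addition $K$ and $L$ are rigid, then $G$ has {\rm(T)}.
\end{lemma}
\begin{proof}
The operator $T=P_K(1-P_L)$ on the $K$-invariant vectors is positive, with $T\xi=P_Ky$ and $\langle T\xi,\xi\rangle=\|y\|^2$. The hypothesis says that $T^2\geq(1-\epsilon)T$, so the spectrum of $T$ misses $(0,1-\epsilon)$. The kernel of $T$ consists of the $G$-invariant vectors. This gives the inequality, and the last statement follows from it.
\end{proof}

\section{Enlarging $\Aut(F_5)$}\label{sec:five}

Let $F$ be free on a set $X$ of five elements, with set of letters $X^\pm$, and let $\Lambda=F*\Lambda'$ for some group $\Lambda'$. Let $H=\Aut(F)$, acting trivially on $\Lambda'$, and let $W\leq H$ be the group of signed permutations of $X$. For a letter $a$, and $w$ in the subgroup generated by $\Lambda'$ and the letters other than $a^{\pm1}$, let $E_{a,w}$ send $a\mapsto aw$ and fix $\Lambda'$ and those letters.

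For $B\leq\Lambda'$, the ten subgroups $B_a=\{E_{a,\beta}:\beta\in B\}$ commute and are permuted by $W$. Put
\[M(B)=\prod_{a\in X^\pm}B_a,\qquad G(B)=\langle H,M(B)\rangle.\]
For $x\in X$ we split $M(B)$ into $B^x=B_xB_{x\inv}$ and the product $B^{\hat x}$ of the other eight factors.

A \emph{pair} is a set $\{a,c\}$ of letters with $c\neq a^{\pm1}$; there are $40$. For a pair, let $B_{a,c}=\{E_{a,\beta}E_{c,\beta}:\beta\in B\}$, and let $h_{a,c}\in H$ be the involution $a\mapsto ac\inv$, $c\mapsto c\inv$. Evaluating on generators gives
\begin{equation}\label{eq:h}
h_{a,c}E_{c\inv,\beta}h_{a,c}=E_{a,\beta}E_{c,\beta},\qquad
h_{a,c}E_{e,\beta}h_{a,c}=E_{e,\beta}\quad(e\neq a,c,c\inv).
\end{equation}

\subsection{An estimate independent of $B$}
Fix a unitary representation of $G(B)$ and an $H$-invariant vector $\xi$. Write $M=M(B)$ and $y=\xi-P_M\xi$. The projections $Q_e=1-P_{B_e}$ commute with each other and with $M$. For $T\subseteq X^\pm$ put
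\[m(T)=\Big\|\prod_{e\in T}Q_e\prod_{e\notin T}(1-Q_e)\,\xi\Big\|^2.\]
The function $m$ is $W$-invariant, and $\|y\|^2=\sum_{T\neq\emptyset}m(T)$.

\begin{lemma}\label{lem:count}
If $T\neq\emptyset$ contains neither $c$ nor $c\inv$, then $m(T)\leq m(T\cup\{c,c\inv\})$. Consequently, for $x\in X$ and every pair $\{a,c\}$,
\begin{equation}\label{eq:count}
\|\xi-P_{B^x}\xi\|^2\geq\tfrac12\|y\|^2,\qquad
\|\xi-P_{B^{\hat x}}\xi\|^2\geq\tfrac{30}{31}\|y\|^2,\qquad
m(\{a,c\})\leq\tfrac1{320}\|y\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Choose $a\in T$. Let $\eta$ be obtained from $\xi$ by applying, for each $e\neq a,c,c\inv$, the projection $Q_e$ if $e\in T$ and $1-Q_e$ if not. Then $\eta$ is fixed by $h_{a,c}$ and by the inversion of $c$, so \eqref{eq:h} gives
\[\|(1-P_{B_{a,c}})\eta\|=\|Q_{c\inv}\eta\|=\|Q_c\eta\|.\]
On the range of $Q_a(1-Q_c)$ the group $B_{a,c}$ acts as $B_a$ does, so it has no invariant vector there. The same holds on the range of $(1-Q_a)Q_c$. Hence
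\[\|Q_c\eta\|^2\geq\|Q_a(1-Q_c)\eta\|^2+\|(1-Q_a)Q_c\eta\|^2,\]
that is, $\|Q_aQ_c\eta\|^2\geq\|Q_a(1-Q_c)\eta\|^2$. This reads
\[m(T\cup\{c\})+m(T\cup\{c,c\inv\})\geq m(T)+m(T\cup\{c\inv\}).\]
Since $m(T\cup\{c\})=m(T\cup\{c\inv\})$, the first statement follows.

The first inequality of \eqref{eq:count} follows by adding $x^{\pm1}$ to each nonempty $T$ that misses both. For the second, each of the $10$ one-element sets can be enlarged in $16$ ways by adding sets $\{c,c\inv\}$, and there are $31$ nonempty sets closed under inversion. All of these sets are distinct, so
\[\|y\|^2\geq160\,m(\{x\})+31\,m(\{x,x\inv\})\geq31\sum_{\emptyset\neq T\subseteq\{x,x\inv\}}m(T).\]
For the third, each of the $40$ pairs can be enlarged in $8$ ways, and the resulting $320$ sets are distinct.
\end{proof}

\begin{proposition}\label{prop:uniform}
For every $B\leq\Lambda'$, every $H$-invariant vector $\xi$ and every $x\in X$,
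\[0.71\,\|\xi-P_{G(B)}\xi\|^2\leq\|\xi-P_{M(B)}\xi\|^2\leq2\,\|\xi-P_{B^x}\xi\|^2.\]
\end{proposition}
\begin{proof}
The second inequality is in \eqref{eq:count}. For the first, note that $y$ is $W$-invariant. The $80$ Nielsen transformations are conjugate under $W$, so they all move $y$ by the same distance $r$.

Fix a pair $\{a,c\}$, and let $N\leq M$ be generated by $B_{a,c}$ and the $B_e$ with $e\neq a,c$. By \eqref{eq:h}, both $h=h_{a,c}$ and $h'=h_{c,a}$ normalize $N$, so they fix $y_N=\xi-P_N\xi$. An $N$-invariant vector has components only for $T=\emptyset$ and $T=\{a,c\}$, and $P_N$ commutes with every $Q_e$. Therefore
\[\|y-y_N\|^2=\|P_N\xi-P_M\xi\|^2\leq m(\{a,c\})\leq\|y\|^2/320.\]
The points $hy$ and $h'y$ are at the same distance from $y_N$ as $y$ is.

Each of $h$, $h'$ and $hh'$ has the form $s\omega$ with $s$ a Nielsen transformation and $\omega\in W$. For $hh'$, which sends $a\mapsto ca\inv$ and $c\mapsto a\inv$, take $s=E_{c,a\inv}$. So $y,hy,h'y$ form an equilateral triangle of side $r$. Its circumradius is $r/\sqrt3$, whence $r^2\leq3\|y\|^2/320$. Since $y$ is $W$-invariant we have $P_{\SAut(F)}y=P_Hy$, and Theorem~\ref{thm:KNO} gives
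\[\|y-P_Hy\|^2\leq\frac{3}{320\cdot0.18^2}\,\|y\|^2\leq0.29\,\|y\|^2.\]
Now apply Lemma~\ref{lem:angle} with $K=H$ and $L=M$.
\end{proof}

\subsection{Cyclic groups}
To deduce (T) we also need $M(B)$ to be rigid. For cyclic $B$ this comes from the following inequality.

For $\theta\in\R^{X^\pm}$ and a pair $\{a,c\}$, let $\theta^{a,c}\in\R^9$ be obtained by replacing the two coordinates $\theta_a,\theta_c$ by their sum. Put
\[t_{a,c}=\frac{2(\theta_a+\theta_c)^2-\theta_{a\inv}^2-\theta_{c\inv}^2}{|\theta^{a,c}|^2},\]
with $t_{a,c}=0$ if $\theta^{a,c}=0$. This is a function of $\theta^{a,c}$ with values in $[-1,2]$.

\begin{lemma}\label{lem:ineq}
If $\theta\neq0$, the sum of $t_{a,c}$ over the $40$ pairs is at least $4/25$.
\end{lemma}
\begin{proof}
Normalize so that $|\theta|=1$. For a pair put $p=\theta_a\theta_c$, $s=\theta_a^2+\theta_c^2$, $s'=\theta_{a\inv}^2+\theta_{c\inv}^2$ and $\omega=2-2s+s'$. Then $|\theta^{a,c}|^2=1+2p\geq1-s$. If $1+2p>0$, then
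\[t_{a,c}=2-\frac{\omega}{1+2p}=2s-s'+2p\omega-4p^2\frac{\omega}{1+2p}.\]
Since $s+s'\leq1$ we have $s'\leq(1-s)(s+s')$, so $\omega\leq(1+2p)(2+s+s')$. Hence
\begin{equation}\label{eq:t}
t_{a,c}\geq(2s-s')+2p\omega-4p^2(2+s+s').
\end{equation}
If $1+2p=0$, then $s=1$ and $s'=0$, and \eqref{eq:t} reads $0\geq-1$. So it holds in all cases.

For $x\in X$ put
\[q_x=\theta_x^2+\theta_{x\inv}^2,\qquad\sigma_x=\theta_x+\theta_{x\inv},\qquad\mu_x=2q_x-3\theta_x\theta_{x\inv},\]
and let $\sigma=\sum_x\sigma_x$. Then $\sum q_x=1$, $\sum\sigma_x^2\leq2$ and $0\leq\mu_x\leq\frac72q_x$. We sum the three terms of \eqref{eq:t} over all pairs.

Each letter lies in eight pairs, so $\sum(2s-s')=8$. The third term gives
\[\sum4p^2(2+s+s')=\sum_{\{x,x'\}\subset X}4q_xq_{x'}(2+q_x+q_{x'})=4-4\sum_xq_x^3.\]
For the second term, note that $\sum_{a=x^{\pm1}}\theta_a(2\theta_a^2-\theta_{a\inv}^2)=\sigma_x\mu_x$. Thus
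\[\sum2p\omega=4\sum p-2\sum p(2s-s')=2\sigma^2-2\sum_x\sigma_x^2-2\sum_x\sigma_x\mu_x(\sigma-\sigma_x).\]
By completing the square and Cauchy--Schwarz,
\[2\sigma^2-2\sigma\sum_x\sigma_x\mu_x\geq-\tfrac12\Big(\sum_x\sigma_x\mu_x\Big)^2\geq-\tfrac74\sum_x\sigma_x^2\mu_x,\]
so $\sum2p\omega\geq-4$. Altogether $\sum t_{a,c}\geq4\sum_xq_x^3\geq4/25$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
If $B=\langle\beta\rangle$ is cyclic, then $G(B)$ has {\rm(T)}.
\end{proposition}
\begin{proof}
Let $\xi$ be $H$-invariant, and let $\nu$ be the joint spectral measure at $\xi$ of the commuting unitaries $E_{e,\beta}$. It is a finite measure on $(\R/2\pi\Z)^{X^\pm}$. By \eqref{eq:h}, the distribution of $\theta^{a,c}$ under $\nu$ is unchanged when the coordinate $\theta_a+\theta_c$ is exchanged with $\theta_{c\inv}$. By symmetry the same holds for $\theta_{a\inv}$.

Let $f_{a,c}$ equal $t_{a,c}$ when all nine coordinates of $\theta^{a,c}$ have representatives in $(-\pi/2,\pi/2)$, computed on these representatives, and let it be $0$ otherwise. The two symmetries give $\int f_{a,c}\,d\nu=0$.

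Let $I=(-\pi/4,\pi/4)^{X^\pm}$. The sum of the $f_{a,c}$ vanishes at $0$, is at least $4/25$ on $I\setminus\{0\}$ by Lemma~\ref{lem:ineq}, and is at least $-40$ everywhere. Hence $\nu(I\setminus\{0\})\leq250\,\nu(I^c)$. Off $I$ we have $\sum_e|1-\exp(i\theta_e)|^2\geq\frac12$. Therefore
\[\|\xi-P_{M(B)}\xi\|^2=\nu(\theta\neq0)\leq251\,\nu(I^c)\leq502\sum_e\|E_{e,\beta}\xi-\xi\|^2.\]
Since $H$ has (T), this shows that $M(B)$ is rigid. Proposition~\ref{prop:uniform} now gives (T).
\end{proof}

\subsection{Finitely generated groups}

\begin{proposition}\label{prop:fg}
If $B\leq\Lambda'$ is finitely generated, then $G(B)$ has {\rm(T)}.
\end{proposition}
\begin{proof}
We induct on the number of generators. Write $B=\langle B',C\rangle$ with $C$ cyclic, where $K=G(B')$ and $L=G(C)$ have (T). Then $G(B)=\langle K,L\rangle$.

Let $\xi$ be $K$-invariant and put $y=\xi-P_L\xi$, which is $H$-invariant. Fix $x\in X$ and put $y'=\xi-P_{C^{\hat x}}\xi$. The group $(B')^x$ fixes $\xi$ and commutes with $C^{\hat x}$, so it fixes $y'$. By \eqref{eq:count} and Proposition~\ref{prop:uniform} for $C$, we have $\|y'\|^2\geq\frac{30}{31}\cdot0.71\,\|y\|^2$. Since $C^{\hat x}\leq L$,
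\[\|y-y'\|^2=\|y\|^2-\|y'\|^2\leq0.313\,\|y\|^2.\]
Now apply Proposition~\ref{prop:uniform} for $B'$ to the vector $y$:
\[\|y-P_Ky\|^2\leq\frac2{0.71}\,\|y-y'\|^2\leq0.89\,\|y\|^2.\]
Lemma~\ref{lem:angle} completes the induction.
\end{proof}

\section{Free products}\label{sec:free}

Next we add the automorphisms whose multipliers lie in $F$. The last statement of the following lemma is known \cite{KNO}; what we need in addition is the constant $1/n$.

\begin{lemma}\label{lem:trace}
Let $F_n$ have basis $x_1,\dots,x_n$, with $n\geq2$, and let $A_j$ be generated by the $x_i$ with $i\neq j$. If $\xi$ is an $\Aut(F_n)$-invariant vector in a unitary representation of $F_n\rtimes\Aut(F_n)$, then
\[\|P_{A_j}\xi-P_{F_n}\xi\|^2\leq\tfrac1n\|\xi-P_{F_n}\xi\|^2.\]
If $\Aut(F_n)$ has {\rm(T)}, then so does $F_n\rtimes\Aut(F_n)$.
\end{lemma}
\begin{proof}
Since $\xi$ is fixed by the inner automorphisms, $\tau(T)=\langle T\xi,\xi\rangle$ is a trace on the von Neumann algebra generated by the normal subgroup $F_n$. This algebra contains $P_K$ for every $K\leq F_n$. Projections in it satisfy Kaplansky's formula $\tau(p\vee q)+\tau(p\wedge q)=\tau(p)+\tau(q)$.

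Put $p_j=P_{A_j}-P_{F_n}$. For $i\neq j$ we have $p_i\leq P_{\langle x_j\rangle}$, so $p_j\wedge\bigvee_{i<j}p_i=0$. Hence
\[\sum_j\tau(p_j)=\tau\Big(\bigvee_jp_j\Big)\leq\tau(1-P_{F_n}).\]
The $\tau(p_j)$ are equal by symmetry, which proves the inequality.

Kaplansky's formula also gives $\|\xi-P_{F_n}\xi\|^2\leq\sum_j\|\xi-P_{\langle x_j\rangle}\xi\|^2$. Each power $x_j^k=(x_j^kx_i)x_i\inv$, $i\neq j$, is a product of two elements of the $\Aut(F_n)$-orbit of $x_1$. If $\Aut(F_n)$ has (T), then $\langle x_j\rangle$ is rigid by Lemma~\ref{lem:product}, and so $F_n$ is rigid.
\end{proof}

Keep the notation of Section~\ref{sec:five}, and suppose that
\[\Lambda'=\Lambda_0*\Lambda_1*\dots*\Lambda_k*F(X')\]
with $X'$ finite. A \emph{slot} is one of $\Lambda_1,\dots,\Lambda_k$ or a letter of $X'$. For a slot $c$ and $w\in F$, let $E_{c,w}$ send $g\mapsto w\inv gw$ for $g\in\Lambda_i$ if $c=\Lambda_i$, and send $c\mapsto cw$ if $c$ is a letter. It fixes the other factors and generators. Each slot gives a homomorphic image $D_c$ of $F$, on which $H$ acts in the standard way. The $D_c$ commute, and we let $D$ be their product.

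\begin{theorem}\label{thm:free}
Let $B$ be generated by a finite subset of $\Lambda_0\cup\dots\cup\Lambda_k\cup X'$. Then the subgroup $\langle G(B),D\rangle$ of $\Aut(\Lambda)$ has {\rm(T)}.
\end{theorem}
\begin{proof}
The group $K=G(B)$ is rigid by Proposition~\ref{prop:fg}, and $D$ is rigid by Lemmas~\ref{lem:trace} and~\ref{lem:product}. Let $\xi$ be $K$-invariant and put $y=\xi-P_D\xi$. Since $H$ normalizes $D$, the vector $y$ is $H$-invariant.

Fix $x\in X$, let $A=F(X\setminus\{x\})$, and let $D_A\leq D$ be generated by the $E_{c,w}$ with $w\in A$. Put $y'=\xi-P_{D_A}\xi$. The group $D_A$ fixes $x$ and preserves both $A*\Lambda'$ and $\langle A,B\rangle$. It therefore normalizes
\[U=\{E_{x,w}E_{x\inv,w'}:w,w'\in\langle A,B\rangle\}.\]
As $B^x\leq U\leq K$, every vector of $D_A\xi$ is $B^x$-invariant, and hence so is $y'$.

The projections $P_{D_c}$ commute with each other, with $D$ and with $H$. They split $\xi$ orthogonally into $P_D\xi$ and $H$-invariant vectors $\xi_J$, each killed by $P_{D_c}$ for at least one slot $c$. Lemma~\ref{lem:trace}, applied to that slot, gives $\|P_{D_A}\xi_J\|^2\leq\frac15\|\xi_J\|^2$. Summing over $J$, we get $\|y-y'\|^2\leq\frac15\|y\|^2$. By Proposition~\ref{prop:uniform},
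\[\|y-P_Ky\|^2\leq\frac2{0.71}\,\|y-y'\|^2\leq0.57\,\|y\|^2,\]
and Lemma~\ref{lem:angle} applies.
\end{proof}

If $x\in X$ and $u\in X'\cap B$, the group in Theorem~\ref{thm:free} contains all Nielsen transformations of $F(x,u)$ and the inversion of $x$. So it contains the transposition of $x$ and $u$. We use this twice below.

\begin{corollary}\label{cor:grushko}
Let $\Lambda=F_n*\Lambda_1*\dots*\Lambda_k$ be the Grushko decomposition of a finitely generated group, with $n\geq5$. If every $\Out(\Lambda_i)$ has {\rm(T)}, then $\Aut(\Lambda)$ and $\Out(\Lambda)$ have {\rm(T)}. Otherwise neither does.
\end{corollary}
\begin{proof}
Let $X\sqcup X'$ be a basis of $F_n$, take $\Lambda_0=1$ and $B=\Lambda'$, and let $G$ be the group in Theorem~\ref{thm:free}. It contains $\Aut(F_n)$, all $E_{a,\beta}$ with $a$ a letter and $\beta\in\Lambda_i$, and the conjugation of $\Lambda_i$ by any letter. By the computation \eqref{eq:rel}, it contains the conjugation of $\Lambda_i$ by any element of $\Lambda_j$, $j\neq i$. It contains the inner automorphism by $x\in X$, and so, conjugating by $E_{x,\beta}$, all inner automorphisms.

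The automorphisms that preserve the conjugacy class of each $\Lambda_i$ form a finite-index subgroup, which maps onto $\prod_i\Out(\Lambda_i)$. By the Fouxe-Rabinovitch generating set (see \cite{Gil}), the kernel is generated by the automorphisms just listed. So the kernel is $G$, which has (T) and contains $\Inn(\Lambda)$.
\end{proof}

\section{The subgroup attached to an equivalence class}\label{sec:classes}

We return to RAAGs. A class is \emph{large} if it has at least three vertices.

\begin{definition}
For a large class $Y$, let $K_Y\leq\Aut^0(\AG)$ be generated by the inversions of vertices of $Y$, the elementary automorphisms with multiplier in $Y$, and the transvections whose support is a letter of $Y$.
\end{definition}

\begin{proposition}\label{prop:KY}
If $\G$ satisfies {\rm(T3)} and is not exceptional, then every $K_Y$ has {\rm(T)}.
\end{proposition}
\begin{proof}
\emph{Case 1: $Y$ is nonabelian and $|Y|\geq5$.} Choose $X\subseteq Y$ with five elements, and let $S=\lk(Y)$. Let $X'$ be the set of one-vertex components of $\G\setminus S$ not in $X$, and let $C_1,\dots,C_k$ be the components with more than one vertex. Apply Theorem~\ref{thm:free} to
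\[\Lambda=F(X)*A_S*A_{C_1}*\dots*A_{C_k}*F(X'),\qquad\Lambda_0=A_S,\]
with $B$ generated by the vertices $v\geq Y$ not in $X$. The generators of the resulting group descend along $\Lambda\to\AG$ to elements of $K_Y$.

No twist has its multiplier in $Y$, since a vertex of $S$ is adjacent to all of $Y$. So the image contains every generator of $K_Y$ whose multiplier or support lies in $X^\pm$. It also contains all permutations of $Y$. Hence the image is $K_Y$.

\emph{Case 2: $Y$ is abelian, or nonabelian with $|Y|=4$.} Let $V$ be the set of vertices $v\geq Y$ outside $Y$. Each is adjacent to $Y$; in the nonabelian case this is because $\G$ is not exceptional. So $V$ is a clique. The subgroup $H_Y=\Aut(A_Y)$ of $K_Y$ is $\GL(|Y|,\Z)$ or $\Aut(F_4)$, and has (T).

Let $\mathcal C$ consist of the letters of the vertices $u\leq Y$ outside $Y$, and the components of $\G\setminus\st(y)$, $y\in Y$, with more than one vertex. For $c\in\mathcal C$ and $v\in V$ put
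\[D_c=\langle E_{c,y}:y\in Y\rangle,\qquad T_v=\langle E_{y,v}:y\in Y\rangle.\]
Both are normalized by $H_Y$, and $T_v\cong\Z^Y$.

Every element of $\Z^Y$ is a sum of two primitive vectors, and $H_Y$ is transitive on these. By Lemma~\ref{lem:product}, $T_v$ is rigid, and so is $D_c$ when $Y$ is abelian. When $Y$ is nonabelian, $D_c$ is rigid by Lemma~\ref{lem:trace}. Each $\langle E_{c,v}\rangle$ is rigid by \eqref{eq:rel} and Lemma~\ref{lem:product}.

The $T_v$ and $E_{c,v}$ generate an abelian group $N$. The $E_{c,v}$ commute with $H_Y$ and with every $D_{c'}$, so \eqref{eq:rel} shows that $N$ is normal in $K_Y$. The $D_c$ commute with each other. Thus $K_Y=N\cdot\prod_cD_c\cdot H_Y$ is a finite product of rigid subgroups.
\end{proof}

Condition (T1) excludes classes with two vertices, so it makes every nonabelian class large.

\begin{lemma}\label{lem:SIL}
Assume {\rm(T1)} and {\rm(T4)}, and let $(x,y\,|\,C)$ be a SIL. There is a large class $Z\leq x,y$ such that $K_Z$ contains every elementary automorphism with multiplier $x$ or $y$ whose support is $C$ or a letter of $C$.
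\end{lemma}
\begin{proof}
Take $Z$ from (T4). If $|C|\geq2$ then $Z$ misses $C$, since a neighbor in $C$ of a vertex of $Z$ would lie in $\st(x)$. So in all cases there is $z\in Z$ with $z\notin C$ and $z\neq x$. Since $\partial C\subseteq\lk(z)$, the set $C$ is a component of $\G\setminus\st(z)$. If $c$ is the support in question, then $E_{c,z}$ and $E_{z,x}$ lie in $K_Z$, and so does $E_{c,x}$ by \eqref{eq:rel}. The same argument applies to $y$.
\end{proof}

List the large classes as $Y_1,\dots,Y_r$, so that $Y_i\leq Y_j$ implies $i\leq j$. Let $N_j\leq\Out^0(\AG)$ be generated by the images of $K_{Y_1},\dots,K_{Y_j}$, with $N_0=1$.

\begin{proposition}\label{prop:normal}
If {\rm(T1)} and {\rm(T4)} hold, then each $N_j$ is normal in $\Out^0(\AG)$.
\end{proposition}
\begin{proof}
Assume that $N_{j-1}$ is normal and put $Y=Y_j$. Inversions normalize $K_Y$.

Consider a partial conjugation whose multiplier is not in $Y$ and whose support $D$ meets $Y$. If $|D|=1$, it is a product of two transvections in $K_Y$. If $|D|\geq2$, then $Y\subseteq D$, and modulo an inner automorphism its inverse is a product of partial conjugations fixing $Y$.

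It therefore suffices to consider an elementary automorphism $\alpha=E_{d,w}$ that fixes $Y$ pointwise, with $w\notin Y$. We may assume that the class of $\alpha$ is not in $N_j$. By Lemma~\ref{lem:SIL}, there is then no SIL $(y,w\,|\,C)$ with $y\in Y$ and $d$ equal to $C$ or a letter of $C$. Modulo inner automorphisms, $K_Y$ is generated by elements $g$ of the four types below. In each case we show that $\alpha^{\pm1}g\alpha^{\mp1}\in K_Y$.

(1) \emph{$g$ inverts a vertex of $Y$.} Then $g$ commutes with $\alpha$.

(2) \emph{$g=E_{a,v}$ with $a=y^{\pm1}$, $y\in Y$.} The conjugate sends $a\mapsto a\,\alpha^{\pm1}(v)$ and fixes the other vertices. So it is enough to show that $w\geq y$ whenever $\alpha$ moves $v$. This is clear if $\alpha$ is a transvection. Otherwise $v$ lies in the component $d$ and $y$ does not. Suppose $u\in\lk(y)\setminus\st(w)$. Then $u\in\st(v)$, so $u\in d$, and this forces $y\in\lk(w)$. But then $w\in\lk(y)\subseteq\st(v)$, contradicting $v\in d$.

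(3) \emph{$g$ is elementary, has multiplier in $Y$, and fixes $w$.} Then $g$ commutes with $\alpha$ by Lemma~\ref{lem:commute}.

(4) \emph{$g=E_{w^{\pm1},y}$ with $y\in Y$.} Here $w\leq y$. Suppose $w$ and $y$ are not adjacent. Then $\alpha$ is not a twist, because a neighbor of $w$ is also adjacent to $y\notin\st(w)$. So $\alpha$ moves a component $C$ of $\G\setminus\st(w)$, with $y\notin C$ and $\partial C\subseteq\lk(y)$. This gives a SIL $(y,w\,|\,C)$, which we have excluded. Hence $w$ and $y$ are adjacent, and we may take $g=E_{w,y}$. By \eqref{eq:rel}, $\alpha\inv g\alpha=E_{d,y}\,g$. The element $E_{d,y}$ lies in $K_Y$ and commutes with $\alpha$, so also $\alpha g\alpha\inv=E_{d,y}\inv\,g$.
\end{proof}

\section{Obstructions coming from SILs}\label{sec:obstruction}

To show that (T4) and (T5) are necessary, we make the automorphism groups act on a small virtually free group.

\begin{lemma}\label{lem:two}
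Let $U$ be a union of classes containing distinct non-adjacent vertices $x,y$. Suppose that no nonabelian class in $U$ lies below both. Then there are classes $Y,Y'\subseteq U$ with no edge between them such that $Y'\not\leq Y$, the set $Y\cup Y'$ is downward closed in $U$, and $Y$ is a single vertex if $Y\leq Y'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:adjacent}, no vertex below $x$ is adjacent to a vertex below $y$. Choose minimal classes of $U$ below $x$ and below $y$. If they differ, take them as $Y$ and $Y'$. If they coincide, this class has no edges and is not nonabelian, so it is a single vertex $u$. We may assume $u\neq y$. Take $Y=\{u\}$, and let $Y'$ be minimal among the classes of $U\setminus\{u\}$ below $y$.
\end{proof}

Given such classes, put $\Theta=Y\cup Y'$, so that $A_\Theta=A_Y*A_{Y'}$. Let $R$ be the quotient obtained by killing the squares of all elements of $A_{Y'}$, and also of $A_Y$ if $Y\not\leq Y'$. Then $R$ is the free product of a nontrivial finite group with either $\Z$ or another nontrivial finite group. It is infinite, virtually free and centerless, and $\Out(R)$ is finite by the Kurosh theorem. In particular, a subgroup of $\Aut(R)$ containing $\Inn(R)$ is virtually indicable.

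\begin{lemma}\label{lem:descend}
Let $\Theta\subseteq\Delta\subseteq\G$, and let $\Theta^+$ be the set of vertices of $\Delta$ lying below a vertex of $\Theta$. Suppose that $\Theta^+=\Theta$, or that $\Theta^+=\Theta\sqcup\{z\}$ with $z$ strictly below and not adjacent to every vertex of $\Theta$. Then each $\phi\in\Aut^0(\AG)$ with $\phi(A_\Delta)=A_\Delta$ induces an automorphism of the quotient $R$, respectively $\langle z\rangle*R$, of $A_\Delta$.
\end{lemma}
\begin{proof}
The set $\Omega$ of vertices lying below no vertex of $\Theta$ is upward closed. The kernel of the retraction $A_\Delta\to A_{\Theta^+}$ is the intersection of $A_\Delta$ with the normal closure of $A_\Omega$. So $\phi$ induces an automorphism $\bar\phi$ of $A_{\Theta^+}$.

For $v\in Y'$, the group $\phi(A_{Y'})$ lies in a conjugate of $A_{\geq v}$. Retracting $\AG$ onto $A_{\Theta^+}$ shows that $\bar\phi(A_{Y'})$ lies in a conjugate of $A_{Y'}$. The same holds for $Y$ if $Y\not\leq Y'$, and for $\phi\inv$. Hence the normal closure of the squares is preserved.
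\end{proof}

For a connected subgraph $C$, put $\mu(C)=\lk(\partial C)\setminus C$. This is the set of vertices $v$ for which $C$ is a component of $\G\setminus\st(v)$. The next lemma is an instance of the criterion for invariant subgraphs in \cite[\S2.1]{GS} and \cite[Lemma 4.3]{BCV}, with control on representatives.

\begin{lemma}\label{lem:reps}
Let $C$ be connected with $\mu(C)\neq\emptyset$, and let $S=\partial C$. Then $S$ is upward closed. If $|C|\geq2$, then $C\cup S$ is upward closed, and the group
\[\Aut^C=\{\phi\in\Aut^0(\AG):\phi(A_S)=A_S,\ \phi(A_{C\cup S})=A_{C\cup S}\}\]
maps onto $\Out^0(\AG)$. The kernel consists of conjugations by elements of $A_{C\cup S}\cap A_{\st(S)}$, and $\Aut^C$ preserves $A_{\st(S)}$.
\end{lemma}
\begin{proof}
Fix $x\in\mu(C)$. If $u$ has a neighbor in $C$ and $u\leq w$, then $w\in C\cup S$. If moreover $u\in S$, then $x\in\st(w)$, so $w\notin C$. This proves both closure statements. It follows that $\Aut^C$ contains the inversions and transvections.

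Consider a partial conjugation with multiplier $w$. If $w\in S$, it lies in $\Aut^C$. If $w\notin C\cup S$, then $(C\cup S)\setminus\st(w)$ is connected. If $w\in C$, then $S\setminus\st(w)$ lies in the component of $x$. In these two cases it lies in $\Aut^C$ after composing, if necessary, with conjugation by $w^{\pm1}$.

The remaining statements hold because the normalizers of $A_S$ and $A_{C\cup S}$ are $A_{\st(S)}$ and $A_{C\cup S}$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
If {\rm(T4)} fails, then $\Out(\AG)$ is virtually indicable. If {\rm(T5)} fails, then $\Aut(\AG)$ is virtually indicable.
\end{proposition}
\begin{proof}
If (T5) fails, apply Lemmas~\ref{lem:two} and~\ref{lem:descend} with $U=\Delta=\G$. We get a homomorphism $\Aut^0(\AG)\to\Aut(R)$ whose image contains $\Inn(R)$.

Now let $(x,y\,|\,C)$ violate (T4). Put $S=\partial C$, $U=\mu(C)$ and $\Delta=\st(S)$.

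\emph{Case 1: $|C|\geq2$.} Since $S$ and $C\cup S$ are upward closed, $U$ is a union of classes. Lemma~\ref{lem:two} gives $\Theta\subseteq U$, and $\Theta^+=\Theta$ for the same reason. Lemma~\ref{lem:descend} gives a homomorphism $\Aut^C\to\Aut(R)$. The vertices of $C\cup S$ die in $R$, so by Lemma~\ref{lem:reps} it factors through $\Out^0(\AG)$.

For $v\in\Theta$, the outer class of $E_{C,v}$ has a representative that fixes $C\cup S$ and sends $u\mapsto vuv\inv$ for $u\in\Theta$. So the image contains $\Inn(R)$, and is virtually indicable.

\emph{Case 2: $C=\{z\}$.} Then $S=\lk(z)$ and $z\leq x,y$. The class of $z$ has no edges by Lemma~\ref{lem:adjacent}, and it is not nonabelian because (T4) fails. So it is $\{z\}$, and no other vertex has link $S$. Again $U$ is a union of classes. Let $C_1$ be the component of $\G\setminus S$ containing $x$, so that $\partial C_1=S$.

Suppose $y$ lies in a different component $C_2$. Then $\partial C_2=S$, $|C_2|\geq2$, and $(z,x\,|\,C_2)$ is a SIL. It violates (T4), since a nonabelian class $Z\leq z$ with $S\subseteq\lk(Z)$ would have link $S$. So Case 1 applies. The same argument works with any vertex of $U$ in place of $y$. We may therefore assume that $U\subseteq C_1$.

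Take $\Theta\subseteq U$ from Lemma~\ref{lem:two}; now $\Theta^+=\Theta\sqcup\{z\}$. The group $\Aut^{C_1}$ preserves $A_\Delta$ and $A_\Delta\cap A_{C_1\cup S}=A_{S\cup U}$. So it acts on $\langle z\rangle*R$ preserving $R$, and we obtain a homomorphism $\Out^0(\AG)\to\Out(\langle z\rangle*R)$.

An automorphism preserving $R$ sends $z$ to $gz^{\pm1}g'$ with $g,g'\in R$. Since $\Out(R)$ is finite and $R$ is centerless, the outer classes of such automorphisms form a group containing $R\times R=\{z\mapsto gzg'\}$ with finite index. The folds $E_{z^{\pm1},v}$ with $v\in\Theta$ generate this copy of $R\times R$. Hence the image is virtually indicable.
\end{proof}

\section{Property (T) for $\Out(\AG)$ and $\Aut(\AG)$}\label{sec:main}

\begin{theorem}\label{thm:main}
If $\G$ fails one of {\rm(T1)--(T4)}, then $\Out(\AG)$ is virtually indicable. If $\G$ satisfies all four and is not exceptional, then $\Out(\AG)$ has property {\rm(T)}.
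\end{theorem}
\begin{proof}
The first statement is \cite[Corollary 1.4]{AMP} for (T1), and \cite[Theorem 3 and \S1.1]{Sale} for (T2), which is condition (A2$'$) there. It is \cite[Theorem 6]{GS} for (T3), and Proposition~\ref{prop:obstruction} for (T4).

Assume that the four conditions hold and that $\G$ is not exceptional. By Proposition~\ref{prop:normal}, $N_j/N_{j-1}$ is a quotient of $K_{Y_j}$. So $N_r$ has (T) by Proposition~\ref{prop:KY}. It remains to show that $\bar O=\Out^0(\AG)/N_r$ is finite.

\emph{Transvections are trivial in $\bar O$.} Let $u\leq v$ with $u\neq v$. If all classes between $u$ and $v$ were single vertices, two consecutive ones would violate (T1). So there is a large class $Y$ with $u\leq Y\leq v$. Then $E_{u^{\pm1},v}\in K_Y$, by definition if $u$ or $v$ lies in $Y$, and by \eqref{eq:rel} otherwise.

\emph{Partial conjugations commute in $\bar O$.} Take two, with multipliers $y$ and $w$. Modulo inner automorphisms, each is a product of partial conjugations, or their inverses, that have the same multiplier and fix both $y$ and $w$. By Lemmas~\ref{lem:commute} and~\ref{lem:SIL}, two such factors either commute or lie in $N_r$.

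\emph{Partial conjugations have finite order in $\bar O$.} By (T2) it is enough to show that $E_{C',x}$ is trivial in $\bar O$ when $y\leq x$, $y\neq x$ and $C'$ is a component of $\G\setminus\st(y)$. If $x\notin C'$, then \eqref{eq:rel} expresses it as a commutator with the transvection $E_{y,x}$. If $x\in C'$, then modulo an inner automorphism its inverse is the product of the $E_{C'',x}$ over the other components $C''$ and of $E_{y,x}E_{y\inv,x}$.

Thus the partial conjugations generate a finite subgroup of $\bar O$. It is normalized by the inversions, which themselves generate a finite group. So $\bar O$ is finite.
\end{proof}

\begin{theorem}\label{thm:aut}
If $\G$ fails one of {\rm(T1)--(T5)}, then $\Aut(\AG)$ is virtually indicable. If $\G$ satisfies all five and is not exceptional, then $\Aut(\AG)$ has property {\rm(T)}.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:obstruction}. For the second, it suffices by Theorem~\ref{thm:main} to show that $\Inn(\AG)$ is rigid in $\Aut(\AG)$.

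Consider the classes $Y$ that are minimal among nonabelian classes. By (T5), every non-central vertex lies above one of them, and any two of them are adjacent. By Lemma~\ref{lem:adjacent} the corresponding groups $A_{\geq y}$, $y\in Y$, commute. So $\Inn(\AG)$ is the product of their images.

The group $K_Y$ contains conjugation by $y\in Y$. Conjugating by $E_{y,v}$ shows that it contains conjugation by every $v\geq y$. Hence $\Inn(\AG)$ lies in a product of groups $K_Y$, and it is rigid by Proposition~\ref{prop:KY} and Lemma~\ref{lem:product}.
\end{proof}

Finally, here is an example that separates the conditions. Let $L=F_5\times F_5$.
\begin{itemize}
\item The graph of $L*L$ satisfies (T1)--(T4) but not (T5). So $\Out(L*L)$ has (T), while $\Aut(L*L)$ is virtually indicable.
\item The graph of $L*L*L$ satisfies (T1)--(T3) and has only nonabelian classes, so none of the obstructions listed in \cite[\S1.1]{Sale} applies. It fails (T4), so $\Out(L*L*L)$ is virtually indicable.
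\item Adding five isolated vertices restores (T4) and (T5), so $\Aut(F_5*L*L*L)$ has (T).
\end{itemize}

\end{document}
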